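\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SMR}{\mathrm{SMR}}
\newcommand{\Tq}{(\mathrm{T}_q)}
\newcommand{\STq}{(\mathrm{ST}_q)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
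\numberwithin{equation}{section}

\title{A $T(1)$ theorem for stochastic maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The solution operator of a linear parabolic SPDE with gradient noise or random
coefficients is a singular stochastic integral operator with a random,
anticipating kernel. We give necessary and sufficient conditions for its
$L^q$-boundedness, assuming no regularity of the kernel. For autonomous
equations on Hilbert spaces we prove a $T(1)$ theorem: stochastic maximal
$L^q$-regularity holds as soon as the estimate holds for deterministic forcing
terms $\ind_{(0,\delta]}g_0$. On UMD spaces with type $2$, for operators that are
only progressively measurable, we characterize by a test on the homogeneous
equation when maximal $L^p$-regularity implies maximal $L^q$-regularity for
$q>p$. It follows that moment bounds on the size of the kernel can replace the
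H\"ormander condition, and that in the variational setting maximal
$L^q$-regularity can be deduced from It\^o's formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the theory of nonlinear parabolic stochastic partial differential
equations (SPDEs) rests on optimal estimates for the linear problem
\begin{equation}\label{eq:SEE}
\mathrm{d}u+Au\dd t=f\dd t+(Bu+g)\dd W_H\quad\text{on }(0,T),\qquad u(0)=0.
\end{equation}
Here $X_1\hookrightarrow X_{1/2}\hookrightarrow X_0$ are Banach spaces with norms
$|\cdot|_\theta$, $W_H$ is a cylindrical Brownian motion, and the operators
\[
A\colon X_1\to X_0,\qquad B\colon X_1\to\gamma(H,X_{1/2})
\]
may depend on $(\omega,t)$. The pair $(A,B)$ has \emph{stochastic maximal
$L^p$-regularity}, written $(A,B)\in\SMR_p$, if \eqref{eq:SEE} is uniquely
solvable and
\[
\|u\|_{L^p(\Omega\times(0,T);X_1)}\lesssim\|f\|_{L^p(\Omega\times(0,T);X_0)}
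+\|g\|_{L^p(\Omega\times(0,T);\gamma(H,X_{1/2}))}
\]
(see Definition \ref{def:SMR}). The survey \cite{AV25} describes the uses of this
property. The model case is $A=-\Delta$ with gradient noise $B=b\cdot\nabla$. The
two terms have the same scaling, so $B$ cannot be treated as a perturbation unless
it is small. The aim of this paper is to determine when $\SMR_p$ holds in the
presence of such a $B$.

\subsection{Deterministic maximal regularity}
Without noise and for constant $A$ the answer is classical. On a Hilbert space
maximal regularity is equivalent to analyticity of the semigroup \cite{dS64}, and
on a UMD space to $\mathcal R$-sectoriality \cite{We01}. Calder\'on--Zygmund theory
shows that it does not depend on $p$ \cite{Do00}. This remains true for
time-dependent $A$ if the evolution family satisfies a H\"ormander condition
\cite{CF14}, but fails for measurable time dependence \cite{BMV24}. For general
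Calder\'on--Zygmund operators, boundedness is decided by the $T(1)$ theorem
\cite{DJ84,HW06}.

\subsection{Singular stochastic integrals}
If $B=0$ and $A$ is deterministic, the map $g\mapsto u$ is a stochastic integral
operator with a deterministic singular kernel. Its boundedness was derived from
the $H^\infty$-calculus in \cite{NVW12}, under a condition on the space whose
necessity is studied in \cite{LNVW26}. Lorist and Veraar \cite{LV21} developed a
Calder\'on--Zygmund theory for these operators. They proved that boundedness is
independent of $p\in(2,\infty)$ under a H\"ormander condition, characterized it
for convolution kernels with values in a Hilbert space, and asked for a stochastic
analogue of the $T(1)$ and $T(b)$ theorems. Random $A$ with $B=0$ can be reduced to
deterministic $A$, see \cite{PV19}.

If $B\neq0$, the kernel is the solution $U(t,s)$ of the homogeneous equation. It
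depends on the noise \emph{after} time $s$, and the theory of \cite{LV21} does not
apply. Its conclusion also fails, since $\SMR_p$ now depends on $p$ \cite{BV12}.
Positive results for $B$ that is not small are available for particular classes of
differential operators, see e.g.\ \cite{Kr99,Kr00,PV19,AV24}. For general coercive
pairs on Hilbert spaces, $\SMR_2$ is classical and $\SMR_{2+\varepsilon}$ is due to
Bechtel and Veraar \cite{BV25}. We know of no earlier characterization that allows a
general $B$ and an exponent larger than $2$. Our first result is the following.

\begin{theorem}[$T(1)$ theorem]\label{thm:T1}
Let $X_0$ and $X_1$ be Hilbert spaces and let $A\in\Lin(X_1,X_0)$ and
$B\in\Lin(X_1,\gamma(H,X_{1/2}))$. Assume that $-A$, with domain $X_1$, generates an
analytic semigroup on $X_0$. For $q\in[2,\infty)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $(A,B)\in\SMR_q$.
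\item There is a $C\geq0$ such that for all $g_0\in\gamma(H,X_{1/2})$ and
$\delta\in(0,T]$, equation \eqref{eq:SEE} with $f=0$ and $g=\ind_{(0,\delta]}g_0$
has a solution with
\begin{equation}\label{eq:T1}
\E\int_0^T|u(t)|_1^q\dd t\leq C^q\,\delta\,\|g_0\|_{\gamma(H,X_{1/2})}^q.
\end{equation}
\end{enumerate}
The set of $q$ for which these hold is either empty or of the form $[2,q^*)$ with
$q^*\in(2,\infty]$.
\end{theorem}

No coercivity, smallness or commutation is assumed, and uniqueness is part of the
conclusion. Every value of $q^*$ occurs (see Example \ref{ex:diag}).

\subsection{Random and time-dependent operators}
Theorem \ref{thm:T1} is deduced from an extrapolation theorem that holds in much
greater generality.

\begin{theorem}[Extrapolation]\label{thm:extra}
Let $X_0$ be a UMD space with type $2$, let $X_1$ be the domain of a sectorial
operator on $X_0$, and let $A$ and $B$ be bounded and progressively measurable
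(Assumptions \ref{ass:X} and \ref{ass:AB}). Let $2\leq p<q<\infty$ and suppose that
$(A,B)\in\SMR_p$. Then $(A,B)\in\SMR_q$ if and only if there is a $C_0\geq 0$ such
that for all $0\leq s<t\leq T$ and $x\in X_1$, almost surely
\begin{equation}\label{eq:test}
\E\Bigl(\int_s^t|U(r,s)x|_1^q\dd r\Bigm|\F_s\Bigr)
\leq C_0^q\,|x|_1^{q-1}\min\bigl\{(t-s)|x|_1,\,|x|_0\bigr\}.
\end{equation}
In this case there is an $\varepsilon>0$ such that $(A,B)\in\SMR_r$ for all
$r\in[p,q+\varepsilon]$.
\end{theorem}

For coercive equations on Hilbert spaces the hypothesis holds with $p=2$. So
\eqref{eq:test} characterizes $\SMR_q$ for every linear SPDE in the variational
setting, including systems with measurable random coefficients and transport noise.

The closest deterministic result we know is Shen's characterization of the
$L^q$-bounded Riesz transforms by reverse H\"older inequalities \cite{Sh05}. As
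there and in \cite{CP98}, we compare $u$ with a solution of the homogeneous equation
on a level set, and we reach the exponent $q$ itself by the absorption argument of
Gehring \cite{Ge73}. However, \eqref{eq:test} holds only in conditional expectation,
so it cannot be applied on the intervals of a pathwise covering. We use no maximal
function, and instead restart the equation at the upcrossing times of $|u|_1$, in
the spirit of \cite{BG70}. This requires a test on stochastic intervals, which we
derive from \eqref{eq:test} by a hole-filling argument (cf.\ \cite{Wi71}).

\subsection{Consequences for stochastic maximal regularity}
Condition \eqref{eq:test} involves no differences of the kernel. Hence size
estimates are enough, and they are only needed for the $q$-th moment.

\begin{theorem}[Size estimates]\label{thm:size}
In the setting of Theorem \ref{thm:extra}, suppose that for all $s\in[0,T)$ and
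$\xi\in L^q(\Omega,\F_s;X_1)$ and a.e.\ $t\in(s,T)$,
\begin{equation}\label{eq:size}
\|U(t,s)\xi\|_{L^q(\Omega;X_1)}\leq C\min\bigl\{\|\xi\|_{L^q(\Omega;X_1)},\,
(t-s)^{-1/2}\|\xi\|_{L^q(\Omega;X_{1/2})}\bigr\}.
\end{equation}
Then $(A,B)\in\SMR_q$, and the maximal regularity estimate also holds with the weight
$t^\kappa$ for every $\kappa\in[0,\frac q2-1)$.
\end{theorem}

These are the weights used in the theory of critical spaces \cite{AV25}. In Theorem
\ref{thm:energy} we verify \eqref{eq:size} by It\^o's formula, which gives an
algebraic criterion for $\SMR_q$ with random and time-dependent operators.

Our results answer the $T(1)$ question of \cite{LV21} for kernels that come from an
evolution equation; other kernels are not treated. Outside the setting of Theorem
\ref{thm:T1} we only extrapolate to larger exponents, and one exponent has to be
known in advance. This last hypothesis cannot be dropped. By \cite{KL00} there are
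analytic semigroups on $L^4(0,1)$ without maximal regularity, and with $B=0$ they
satisfy \eqref{eq:test} for every $q$.

This paper is organized as follows:
\begin{itemize}
\item Section \ref{sec:prelim} collects what we need on interpolation and stochastic
integration.
\item Section \ref{sec:SO} introduces the solution operator and two testing
conditions, and shows that both are necessary.
\item Section \ref{sec:extra} proves Theorem \ref{thm:extra}.
\item Section \ref{sec:T1} proves Theorem \ref{thm:T1}.
\item Section \ref{sec:appl} contains the proof of Theorem \ref{thm:size}, the
application to the variational setting and an example.
\end{itemize}

\subsection*{Notation}
We fix $T\in(0,\infty)$ and let $\mu=\P\otimes\mathrm dt$ on $\Omega\times(0,T)$. For
a Banach space $E$ we denote by $L^p_\F(E)$ the progressively measurable elements of
$L^p(\mu;E)$, and the norm of this space by $\|\cdot\|_p$. For random variables we
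write $\|\xi\|_{p,\theta}=\|\xi\|_{L^p(\Omega;X_\theta)}$. Stopping times take values
in $[0,T]$, and $(\sigma,\tau]$ is the stochastic interval. Implicit constants depend
only on the spaces, the exponents and the constants in the hypotheses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interpolation}
All spaces are real and separable. Sectoriality, analyticity and complex
interpolation refer to complexifications.

\begin{assumption}\label{ass:X}
$X_0$ is a UMD space with type $2$, the space $X_1$ is the domain of a densely
defined invertible sectorial operator $A_0$ on $X_0$, and $X_{1/2}=[X_0,X_1]_{1/2}$.
\end{assumption}

All three spaces are then UMD spaces with type $2$. If $X_1\hookrightarrow X_0$ is a
dense embedding of Hilbert spaces, the assumption holds with a positive self-adjoint
$A_0$. We use $A_0$ only through the operators $P_\delta=(1+\delta A_0)^{-1}$. For
$i,k\in\{0,\frac12,1\}$ with $i\leq k$, sectoriality and interpolation give
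\begin{equation}\label{eq:P}
\|P_\delta\|_{\Lin(X_i,X_k)}\lesssim\delta^{i-k},\qquad
\|1-P_\delta\|_{\Lin(X_k,X_i)}\lesssim\delta^{k-i},\qquad\delta>0.
\end{equation}
As $\delta\to0$ we have $P_\delta\to1$ strongly on each $X_i$, and hence on
$\gamma(H,X_{1/2})$.

\subsection{Stochastic integration}
Let $(\F_t)$ be a filtration satisfying the usual conditions, and let $W_H$ be an
$H$-cylindrical $(\F_t)$-Brownian motion. Put $Z=X_0\times\gamma(H,X_{1/2})$, with the
sum norm $|\cdot|_Z$. For $\phi=(f,g)\in L^2_\F(Z)$ let
\[
\I\phi(t)=\int_0^tf\dd r+\int_0^tg\dd W_H,
\]
which is a continuous $X_0$-valued process. For $q\geq2$ and an interval $I$ we have
\begin{equation}\label{eq:BDG}
\Bigl\|\int_If\dd r\Bigr\|_{q,0}\leq|I|^{1-\frac1q}\|\ind_If\|_q,\qquad
\Bigl\|\int_Ig\dd W_H\Bigr\|_{q,\frac12}\lesssim|I|^{\frac12-\frac1q}\|\ind_Ig\|_q.
\end{equation}
This follows from H\"older's inequality and the Burkholder--Davis--Gundy inequality in
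UMD spaces with type $2$, see \cite{NVW07}.

\section{Solution operators}\label{sec:SO}

\subsection{Setting}
Assumption \ref{ass:X} and the following assumption are in force from now on.

\begin{assumption}\label{ass:AB}
$A$ and $B$ map $\Omega\times[0,T]$ into $\Lin(X_1,X_0)$ and
$\Lin(X_1,\gamma(H,X_{1/2}))$ respectively. For each $x\in X_1$ the process
$\A x:=(-Ax,Bx)$ is progressively measurable, and $|\A x|_Z\leq M|x|_1$ for a constant
$M$.
\end{assumption}

A \emph{solution with forcing} $\phi\in L^2_\F(Z)$ is a process $u\in L^2_\F(X_1)$ with
$u=\I(\A u+\phi)$. We always use the continuous version given by the right-hand side.

\begin{definition}\label{def:SMR}
Let $p\in[2,\infty)$. We write $(A,B)\in\SMR_p$ if for each $\phi\in L^p_\F(Z)$ there
is a solution in $L^p_\F(X_1)$, and there is a constant $C_p$ such that every such
solution $u$ satisfies
\begin{equation}\label{eq:SMR}
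\|\ind_{(0,\tau]}u\|_p\leq C_p\|\ind_{(0,\tau]}\phi\|_p
\quad\text{for all stopping times }\tau.
\end{equation}
The solution is then unique in $L^p_\F(X_1)$, and we denote it by $R\phi$.
\end{definition}

In the rest of this section and in Section \ref{sec:extra} we assume that
$(A,B)\in\SMR_p$. By \eqref{eq:SMR} the operator $R$ is \emph{causal}: if $\phi=0$ on
$(0,\tau]$, then $R\phi=0$ on $(0,\tau]$. Therefore, for $q>p$, the property $\SMR_q$ is
equivalent to the boundedness of $R\colon L^q_\F(Z)\to L^q_\F(X_1)$.

For a stopping time $\sigma$ and $\xi\in L^p(\Omega,\F_\sigma;X_1)$ we define
\begin{equation}\label{eq:U}
U(t,\sigma)\xi:=\xi+R(\ind_{(\sigma,T]}\A\xi)(t),\qquad t\geq\sigma.
\end{equation}
This is the solution of the homogeneous equation with value $\xi$ at time $\sigma$.

\begin{lemma}[Restarting]\label{lem:restart}
Let $\sigma$ be a stopping time and $\phi\in L^p_\F(Z)$.
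\begin{enumerate}[(i)]
\item If $F\in\F_\sigma$, then
$R(\ind_F\ind_{(\sigma,T]}\phi)=\ind_FR(\ind_{(\sigma,T]}\phi)$.
\item If $u=R\phi$ and $\xi:=\ind_{\{\sigma<T\}}u(\sigma)\in L^p(\Omega;X_1)$, then
\[
u=U(\cdot,\sigma)\xi+R(\ind_{(\sigma,T]}\phi)\quad\text{on }(\sigma,T].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the right-hand side vanishes on $(0,\sigma]$ by causality. It is thus adapted,
and it is a solution with forcing $\ind_F\ind_{(\sigma,T]}\phi$. In (ii) the process
$\ind_{(\sigma,T]}(u-\xi)$ is a solution with forcing $\ind_{(\sigma,T]}(\A\xi+\phi)$.
Both claims now follow from uniqueness.
\end{proof}

\subsection{Necessary conditions}

\begin{definition}
Let $q\geq p$. We say that $\Tq$ holds if \eqref{eq:test} holds for some $C_0$. We say
that $\STq$ holds if there is a $C_*$ such that
\begin{equation}\label{eq:ST}
\E\int_\sigma^\tau|U(t,\sigma)\xi|_1^q\dd t\leq C_*\,\E\bigl[(\tau-\sigma)|\xi|_1^q\bigr]
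\end{equation}
for all stopping times $\sigma\leq\tau$ and all $\xi\in L^\infty(\Omega,\F_\sigma;X_1)$.
\end{definition}

\begin{proposition}\label{prop:nec}
If $q\geq p$ and $(A,B)\in\SMR_q$, then $\STq$ and $\Tq$ hold.
\end{proposition}

\begin{proof}
Condition $\STq$ follows from \eqref{eq:U} and from \eqref{eq:SMR} with exponent $q$.
Let $x\in X_1\setminus\{0\}$, $F\in\F_s$ and $\xi=\ind_Fx$. By Lemma
\ref{lem:restart}(i), the bound by $(t-s)|x|_1^q$ in \eqref{eq:test} is a special case
of \eqref{eq:ST}. For the other bound put $\delta=|x|_0/|x|_1$ and
$\chi(r)=(1-(r-s)/\delta)^+$. The process $\ind_{(s,T]}(U(\cdot,s)\xi-\chi\xi)$ is a
solution with forcing $\ind_{(s,T]}\bigl(\chi\A\xi-(\chi'\xi,0)\bigr)$. This forcing is
supported in $F\times(s,s+\delta]$ and bounded by $(M+1)|x|_1$. Hence
\[
\|\ind_{(s,T]}U(\cdot,s)\xi\|_q^q\lesssim\P(F)\,\delta\,|x|_1^q=\P(F)\,|x|_1^{q-1}|x|_0.
\qedhere
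\]
\end{proof}

\section{Extrapolation}\label{sec:extra}

\subsection{Testing on stochastic intervals}

\begin{theorem}\label{thm:ST}
Let $q\geq p$ and suppose that $\STq$ holds. Then there is an $\varepsilon>0$ such that
$(A,B)\in\SMR_r$ for all $r\in[p,q+\varepsilon]$.
\end{theorem}

\begin{proof}
Define $\Lambda>2$ and $\varepsilon>0$ by $\log(\Lambda/2)=2(4^qC_*+1)$ and
$\Lambda^\varepsilon=2$, and fix $r\in(p,q+\varepsilon]$. Let $\phi\in L^p_\F(Z)$ and
$u=R\phi$. For $N>0$ put $u_N=|u|_1\wedge N$. We will show that
\begin{equation}\label{eq:trunc}
\int u_N^r\dd\mu\leq C\int u_N^{r-p}|\phi|_Z^p\dd\mu,
\end{equation}
with $C$ independent of $\phi$ and $N$. The left-hand side is finite, so H\"older's
inequality then gives $\|u_N\|_r\leq C^{1/p}\|\phi\|_r$. Letting $N\to\infty$ proves the
theorem.

\textbf{Step 1:} \emph{Reduction to continuous paths.} The process $P_\delta u$ has
continuous paths in $X_1$, since $P_\delta\in\Lin(X_0,X_1)$. It is the solution with
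forcing $\phi_\delta=P_\delta(\A u+\phi)-\A P_\delta u$. By dominated convergence,
$P_\delta u\to u$ in $L^p_\F(X_1)$ and $\phi_\delta\to\phi$ in $L^p_\F(Z)$ as
$\delta\to0$. For fixed $N$ both sides of \eqref{eq:trunc} converge along this
approximation. We may therefore assume that $u$ has continuous paths in $X_1$.

\textbf{Step 2:} \emph{An estimate at level $\lambda>0$.} Let $\tau_0=0$ and, for
$j\geq1$,
\begin{align*}
\sigma_j&=\inf\{t\geq\tau_{j-1}:|u(t)|_1\geq2\lambda\}\wedge T,\\
\tau_j&=\inf\{t\geq\sigma_j:|u(t)|_1\leq\lambda\}\wedge T.
\end{align*}
By continuity, almost surely $\sigma_j=T$ for large $j$. The union $E$ of the disjoint
intervals $(\sigma_j,\tau_j]$ satisfies, up to null sets,
\[
\{|u|_1>2\lambda\}\subseteq E\subseteq\{|u|_1>\lambda\}.
\]
Since $u(0)=0$, the variables $\xi_j=\ind_{\{\sigma_j<T\}}u(\sigma_j)$ satisfy
$|\xi_j|_1\leq2\lambda$. By Lemma \ref{lem:restart}(ii) we have $u=h+v$ on $E$, where on
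$(\sigma_j,\tau_j]$ we set
\[
h=U(\cdot,\sigma_j)\xi_j,\qquad v=R(\ind_{(\sigma_j,T]}\phi).
\]
We apply \eqref{eq:ST} to $h$ and \eqref{eq:SMR} to $v$ on each interval, and sum over
$j$. This gives
\[
\int_E|h|_1^q\dd\mu\leq C_*(2\lambda)^q\mu(E),\qquad
\int_E|v|_1^p\dd\mu\leq C_p^p\int_E|\phi|_Z^p\dd\mu.
\]
At each point of $E$ either $|u|_1\leq2|h|_1$ or $|u|_1\leq2|v|_1$. Therefore
\[
(|u|_1\wedge\Lambda\lambda)^q\leq2^q|h|_1^q+2^p(\Lambda\lambda)^{q-p}|v|_1^p
\quad\text{on }E,
\]
and we obtain
\begin{equation}\label{eq:level}
\begin{aligned}
\int_{\{|u|_1>2\lambda\}}(|u|_1\wedge\Lambda\lambda)^q\dd\mu
&\leq4^qC_*\lambda^q\mu(|u|_1>\lambda)\\
&\quad+(2C_p)^p(\Lambda\lambda)^{q-p}\int_{\{|u|_1>\lambda\}}|\phi|_Z^p\dd\mu.
\end{aligned}
\end{equation}

\textbf{Step 3:} \emph{Absorption.} Multiply \eqref{eq:level} by $\lambda^{r-q-1}$ and
integrate over $\lambda\in(0,N)$. On the left we keep, at each point $(\omega,t)$, only
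those $\lambda$ with $u_N/\Lambda<\lambda<u_N/2$. For these we have $|u|_1>2\lambda$ and
$|u|_1\wedge\Lambda\lambda\geq u_N$. By Fubini's theorem,
\[
\Bigl(\int_{1/\Lambda}^{1/2}s^{r-q}\,\frac{\mathrm ds}{s}\Bigr)\int u_N^r\dd\mu
\leq\frac{4^qC_*}{r}\int u_N^r\dd\mu
+\frac{(2C_p)^p\Lambda^{q-p}}{r-p}\int u_N^{r-p}|\phi|_Z^p\dd\mu.
\]
On the interval $[1/\Lambda,1/2]$ we have $s^{r-q}\geq\Lambda^{-\varepsilon}=\frac12$.
So the factor on the left is at least $\frac12\log(\Lambda/2)=4^qC_*+1$. Absorbing the
first term on the right gives \eqref{eq:trunc}.
\end{proof}

\begin{remark}
Condition $(\mathrm{ST}_p)$ always holds by Proposition \ref{prop:nec}. Thus $\SMR_p$
implies $\SMR_{p+\varepsilon}$ for some $\varepsilon>0$. This extends the linear
self-improvement result of \cite{BV25} to Banach spaces.
\end{remark}

\subsection{Testing on deterministic intervals}
In this subsection we assume that $q>p$ and that $\Tq$ holds, and we prove $\STq$. The
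difficulty is that $\tau$ may be large precisely on the rare event on which the
solution is large. We put
\[
\beta:=\tfrac12-\tfrac1q>0.
\]
By Lemma \ref{lem:restart}(i), the bound \eqref{eq:test} can be integrated for simple
$\F_s$-measurable initial values. Density, Fatou's lemma and H\"older's inequality then
give, for all $\xi\in L^q(\Omega,\F_s;X_1)$,
\begin{align}
\|\ind_{(s,t]}U(\cdot,s)\xi\|_q&\leq C_0\,(t-s)^{\frac1q}\|\xi\|_{q,1},\label{eq:short}\\
\|\ind_{(s,T]}U(\cdot,s)\xi\|_q&\leq C_0\,\|\xi\|_{q,1}^{1-\frac1q}\|\xi\|_{q,0}^{\frac1q}.
\label{eq:long}
\end{align}

\begin{lemma}\label{lem:trace}
Let $y\in L^q(\Omega,\F_t;X_1)$ and suppose that $y=y_0+y_{1/2}$ with
$y_i\in L^q(\Omega,\F_t;X_i)$. Then for all $\delta>0$,
\[
\|\ind_{(t,T]}U(\cdot,t)y\|_q\lesssim\delta^{\frac1q}\|y\|_{q,1}
+\delta^{\frac1q-1}\|y_0\|_{q,0}+\delta^{-\beta}\|y_{1/2}\|_{q,\frac12}.
\]
\end{lemma}

\begin{proof}
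Write
\[
y=(1-P_\delta)y+P_\delta y_0+\sum_{k\geq0}(P_{2^k\delta}-P_{2^{k+1}\delta})y_{1/2}.
\]
The series converges in $L^q(\Omega;X_1)$ by \eqref{eq:P}. Apply \eqref{eq:long} to each
term. By \eqref{eq:P} the first two terms contribute $\delta^{1/q}\|y\|_{q,1}$ and
$\delta^{1/q-1}\|y_0\|_{q,0}$. For $\rho=2^k\delta$ the operator $P_\rho-P_{2\rho}$ has
norm $\lesssim\rho^{-1/2}$ from $X_{1/2}$ to $X_1$, and norm $\lesssim\rho^{1/2}$ from
$X_{1/2}$ to $X_0$. So the $k$-th term of the series contributes
$(2^k\delta)^{-\beta}\|y_{1/2}\|_{q,1/2}$, which is summable.
\end{proof}

Fix $s\in[0,T)$. For integers $j\leq0$ let $t_j=s+2^j(T-s)$ and $I_j=(t_{j-1},t_j]$.

\begin{lemma}[Off-diagonal decay]\label{lem:decay}
There is an $\eta>0$, independent of $s$, such that for all $j\leq l\leq0$ and
$\zeta\in L^q(\Omega,\F_{t_{j-1}};X_1)$,
\[
\|\ind_{I_l}R(\ind_{I_j}\A\zeta)\|_q\lesssim2^{-\eta(l-j)}|I_j|^{\frac1q}\|\zeta\|_{q,1}.
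\]
\end{lemma}

\begin{proof}
Put $\psi=\ind_{I_j}\A\zeta$, $v=R\psi$ and $\alpha=|I_j|^{1/q}\|\zeta\|_{q,1}$. Let
$a_j=\|\ind_{I_j}v\|_q+\alpha$, and let $a_i=\|\ind_{I_i}v\|_q$ for $j<i\leq0$. By
\eqref{eq:U},
\[
v=\ind_{(t_{j-1},T]}\bigl(U(\cdot,t_{j-1})\zeta-\zeta\bigr)
-\ind_{(t_j,T]}\bigl(U(\cdot,t_j)\zeta-\zeta\bigr),
\]
so \eqref{eq:short} gives the crude bound
\begin{equation}\label{eq:crude}
a_i\lesssim2^{(i-j)/q}\alpha,\qquad j\leq i\leq0.
\end{equation}

Let $j<l\leq0$. Choose $t\in I_l$, $t<T$, with $|I_l|^{1/q}\|v(t)\|_{q,1}\leq a_l$. The
forcing vanishes after time $t$, so $v=U(\cdot,t)v(t)$ on $(t,T]$ by Lemma
\ref{lem:restart}(ii). Split $v(t)=\I(\A v+\psi)(t)$ into its Bochner integral $y_0$ and
its stochastic integral $y_{1/2}$. The integrand vanishes before $I_j$, and
$\|\ind_{I_i}(\A v+\psi)\|_q\leq Ma_i$. Hence \eqref{eq:BDG} gives
\[
\|y_0\|_{q,0}\lesssim\sum_{i=j}^l|I_i|^{1-\frac1q}a_i,\qquad
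\|y_{1/2}\|_{q,\frac12}\lesssim\sum_{i=j}^l|I_i|^{\beta}a_i.
\]
Lemma \ref{lem:trace} with $\delta=|I_l|$ shows that
$\|\ind_{(t,T]}v\|_q\lesssim\sum_{i=j}^l2^{-\beta(l-i)}a_i$. By Jensen's inequality,
\begin{equation}\label{eq:hole}
\sum_{i>l}a_i^q\leq C_1\sum_{i=j}^l2^{-\beta(l-i)}a_i^q,\qquad j<l\leq0.
\end{equation}

Put $C_2=C_1\sum_{k\geq0}2^{-\beta k/2}$ and choose an integer $n\geq4C_2$. Let
$\theta=\min\{\beta/2,1/n\}$ and $b_i=2^{\theta(i-j)}a_i^q$. We multiply \eqref{eq:hole}
by $2^{\theta(l-j)}$ and sum over $l$. The right-hand side is then at most
$C_2\sum_ib_i$. On the left, for each $i>j+n$ we keep only the terms with
$i-n\leq l\leq i-1$. Since $n2^{-\theta n}\geq2C_2$, we find
\[
2C_2\sum_{i>j+n}b_i\leq C_2\sum_{i\geq j}b_i.
\]
All sums are finite. Therefore $\sum_{i\geq j}b_i\leq2\sum_{j\leq i\leq j+n}b_i$, and the
last sum is $\lesssim\alpha^q$ by \eqref{eq:crude}. This proves the lemma with
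$\eta=\theta/q$.
\end{proof}

\begin{proposition}\label{prop:TtoST}
If $q>p$, then $\Tq$ implies $\STq$.
\end{proposition}

\begin{proof}
First let $\sigma=s<T$ be deterministic. Put $\xi_j=\ind_{\{\tau>t_{j-1}\}}\xi$, which is
$\F_{t_{j-1}}$-measurable. The forcing $\sum_{j\leq0}\ind_{I_j}\A\xi_j$ agrees with
$\ind_{(s,T]}\A\xi$ on $(0,\tau]$. By causality,
\[
U(\cdot,s)\xi=\xi+\sum_{j\leq0}R(\ind_{I_j}\A\xi_j)\quad\text{on }(s,\tau],
\]
with convergence in $L^p_\F(X_1)$. The $j$-th term vanishes on $I_l$ if $l<j$. Lemma
\ref{lem:decay} and Young's inequality for sequences give
\[
\Bigl\|\sum_{j\leq0}R(\ind_{I_j}\A\xi_j)\Bigr\|_q^q
\lesssim\sum_{j\leq0}|I_j|\,\E|\xi_j|_1^q\leq2\,\E\bigl[(\tau-s)|\xi|_1^q\bigr].
\]
In the last step we used that $\sum_{j:\,t_{j-1}<\tau}|I_j|\leq2(\tau-s)$. This proves
\eqref{eq:ST} for deterministic $\sigma$.

If $\sigma$ takes finitely many values $s$, we apply this to $\ind_{\{\sigma=s\}}\xi$ and
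$\tau\vee s$, and sum using Lemma \ref{lem:restart}(i). For general $\sigma$, choose such
stopping times $\sigma_n\downarrow\sigma$ and let $\tau_n=\tau\vee\sigma_n$. Then
$\tau_n-\sigma_n\leq\tau-\sigma$, and \eqref{eq:U} shows that
\[
\ind_{(\sigma_n,\tau_n]}U(\cdot,\sigma_n)\xi\to\ind_{(\sigma,\tau]}U(\cdot,\sigma)\xi
\quad\text{in }L^p_\F(X_1).
\]
Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extra}]
Necessity is Proposition \ref{prop:nec}. Sufficiency and the last assertion follow from
Proposition \ref{prop:TtoST} and Theorem \ref{thm:ST}.
\end{proof}

\section{The \texorpdfstring{$T(1)$}{T(1)} theorem in Hilbert spaces}\label{sec:T1}

Throughout this section the assumptions of Theorem \ref{thm:T1} hold. We write
$S(t)=e^{-tA}$, and $G=\gamma(H,X_{1/2})$ for the Hilbert space of Hilbert--Schmidt
operators. Let $(h_i)$ be an orthonormal basis of $H$.

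We use two classical facts. First, $f\mapsto S*f$ is bounded from $L^2(0,T;X_0)$ to
$L^2(0,T;X_1)$ \cite{dS64}. Second, $X_{1/2}=(X_0,X_1)_{1/2,2}$ for Hilbert spaces, so that
by \cite[Proposition 2.2.2]{Lu95}
\begin{equation}\label{eq:sq}
\int_0^T|S(t)x|_1^2\dd t\lesssim|x|_{1/2}^2.
\end{equation}
Together with the It\^o isometry they show that $(A,0)\in\SMR_2$, with solution
$S*f+S\diamond g$, where $S\diamond g(t)=\int_0^tS(t-r)g(r)\dd W_H(r)$. In particular
\[
\K g:=B(S\diamond g)
\]
defines a bounded causal operator on $L^2_\F(G)$. Solutions $u$ of \eqref{eq:SEE}
correspond bijectively to solutions $\widetilde g\in L^2_\F(G)$ of
\begin{equation}\label{eq:fixed}
\widetilde g=\K\widetilde g+B(S*f)+g,
\end{equation}
via $\widetilde g=Bu+g$ and $u=S*f+S\diamond\widetilde g$.

\subsection{The exponent \texorpdfstring{$2$}{2}}
The following argument is related to the classical Lyapunov criteria for mean-square
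stability (cf.\ \cite{Ic79}), and it uses Datko's lemma \cite{Da70} in discrete form.

\begin{proposition}\label{prop:L2}
If condition (ii) of Theorem \ref{thm:T1} holds for some $q\geq2$, then $\K$ has spectral
radius less than $1$, and $(A,B)\in\SMR_2$.
\end{proposition}

\begin{proof}
For $t\in[0,T]$ define nonnegative quadratic forms on $G$ by $Q_0(t,g_0)=\|g_0\|_G^2$ and
\[
Q_{n+1}(t,g_0)=\int_0^t\sum_iQ_n\bigl(t-r,BS(r)g_0h_i\bigr)\dd r.
\]
By \eqref{eq:sq} and induction, each $Q_n(t,\cdot)$ is bounded and increasing in $t$. We
claim that for $g\in L^2_\F(G)$,
\begin{equation}\label{eq:iso}
\|\ind_{(0,t]}\K^ng\|_2^2=\int_0^t\E\,Q_n(t-r,g(r))\dd r.
\end{equation}
This is clear for $n=0$. If it holds for $n$, we apply it to $\K g$. By the It\^o isometry,
\[
\E\,Q_n(t-r,\K g(r))=\int_0^r\E\sum_iQ_n\bigl(t-r,BS(r-r')g(r')h_i\bigr)\dd r',
\]
and Fubini's theorem gives \eqref{eq:iso} for $n+1$.

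Let $g_0\in G$, regarded as a constant process. For every $\psi\in L^2_\F(G)$ we have
$\E\,\K\psi(r)=0$ for a.e.\ $r$. Polarizing \eqref{eq:iso} therefore shows that $\K^ng_0$
is orthogonal to $\K^{n+1}\psi$ in $L^2_\F(G)$. Let $u$ be the solution provided by (ii)
with $\delta=T$, and put $\widetilde g=Bu+g_0$. Then
$\|\widetilde g\|_2^2\lesssim T\|g_0\|_G^2$ and $\widetilde g=g_0+\K\widetilde g$. By
orthogonality,
\[
\|\K^n\widetilde g\|_2^2=\|\K^ng_0\|_2^2+\|\K^{n+1}\widetilde g\|_2^2,\qquad n\geq0.
\]
Summing over $n$, and using \eqref{eq:iso} and the monotonicity of $Q_n$, we get
\[
\frac T2\sum_{n\geq0}Q_n(T/2,g_0)\leq\sum_{n\geq0}\|\K^ng_0\|_2^2
\leq\|\widetilde g\|_2^2\lesssim T\|g_0\|_G^2.
\]

Let $\K_1$ and $\K_2$ be the compressions of $\K$ to the processes supported in $(0,T/2]$
and in $(T/2,T]$. By causality $\K$ is block triangular with these diagonal blocks. By
\eqref{eq:iso} and the last display there is a $C'>1$ such that for $m=1,2$,
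\[
\Sigma_m(g):=\sum_{n\geq0}\|\K_m^ng\|_2^2\leq C'\|g\|_2^2.
\]
Hence $\Sigma_m(\K_mg)=\Sigma_m(g)-\|g\|_2^2\leq(1-1/C')\Sigma_m(g)$, and so
$\|\K_m^n\|^2\leq C'(1-1/C')^n$. Thus $\K_1$, $\K_2$ and $\K$ have spectral radius less
than $1$. It follows that \eqref{eq:fixed} is uniquely solvable and that
$(1-\K)^{-1}=\sum_n\K^n$ is bounded and causal. This gives \eqref{eq:SMR} with $p=2$.
\end{proof}

\subsection{Exponents larger than \texorpdfstring{$2$}{2}}

\begin{proof}[Proof of Theorem \ref{thm:T1}]
The implication (i)$\Rightarrow$(ii) is trivial. Assume (ii). By Proposition
\ref{prop:L2} we have $\SMR_2$, so let $q>2$. By uniqueness, (ii) states that
\begin{equation}\label{eq:T1R}
\|R(0,\ind_{(0,r]}g_0)\|_q\leq Cr^{\frac1q}\|g_0\|_G,\qquad r\in(0,T],\ g_0\in G.
\end{equation}
We verify \eqref{eq:test}. For $x\in X_1\setminus\{0\}$ we have
\[
U(\cdot,s)x=S(\cdot-s)x+R\bigl(0,\ind_{(s,T]}BS(\cdot-s)x\bigr)\quad\text{on }(s,T].
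\]
By the Neumann series, the last term is a sum of iterated Wiener integrals over $(s,T]$
whose kernels depend only on time differences. Hence $U(s+\cdot,s)x$ is independent of
$\F_s$ and has the same law as $U(\cdot,0)x$ on $(0,T-s]$. It thus suffices to consider
$s=0$, and to take expectations instead of conditional expectations.

Put $\rho=|x|_0/|x|_1$. By analyticity,
\[
|S(r)x|_1+r|AS(r)x|_1\lesssim|x|_1\min\{1,\rho/r\},\qquad r\in(0,T].
\]
For $t\in(0,T]$ we have, as a Bochner integral in $L^2(0,T;G)$,
\[
\ind_{(0,t]}BS(\cdot)x=\ind_{(0,t]}BS(t)x+\int_0^t\ind_{(0,r]}BAS(r)x\dd r.
\]
Causality, Minkowski's inequality and \eqref{eq:T1R} now give
\begin{align*}
\|\ind_{(0,t]}U(\cdot,0)x\|_q
&\lesssim\|\ind_{(0,t]}S(\cdot)x\|_q+t^{\frac1q}|S(t)x|_1
+\int_0^tr^{\frac1q}|AS(r)x|_1\dd r\\
&\lesssim|x|_1\min\{t,\rho\}^{\frac1q}.
\end{align*}
This is \eqref{eq:test}, and (i) follows from Theorem \ref{thm:extra} with $p=2$.

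Finally, suppose that (i) holds for some $q\geq2$. Then $\SMR_2$ holds by Proposition
\ref{prop:L2}, and $\STq$ holds by Proposition \ref{prop:nec}. By Theorem \ref{thm:ST},
(i) holds for all exponents in an interval $[2,q+\varepsilon]$. This proves the last
assertion.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Size estimates and weights}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Apply \eqref{eq:size} to $\xi=\ind_Fx$ with $F\in\F_s$. Since $q>2$,
\[
\int_0^\infty\min\bigl\{|x|_1^q,\,r^{-q/2}|x|_{1/2}^q\bigr\}\dd r
=\tfrac{q}{q-2}\,|x|_1^{q-2}|x|_{1/2}^2\lesssim|x|_1^{q-1}|x|_0.
\]
Hence \eqref{eq:test} holds, and $(A,B)\in\SMR_q$ by Theorem \ref{thm:extra}.

It remains to show that $\|t^{\kappa/q}R\phi\|_q\lesssim\|t^{\kappa/q}\phi\|_q$ for
$\phi\in L^q_\F(Z)$. For $j\leq0$ let $I_j=(2^{j-1}T,2^jT]$, $\phi_j=\ind_{I_j}\phi$ and
$v_j=R\phi_j$. We claim that
\begin{equation}\label{eq:wdecay}
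\|\ind_{I_l}v_j\|_q\lesssim2^{-\beta(l-j)}\|\phi_j\|_q,\qquad j\leq l\leq0,
\end{equation}
where again $\beta=\frac12-\frac1q$. For $l\leq j+2$ this follows from $\SMR_q$. For
$l\geq j+3$ let $\delta=|I_{j+1}|$ and choose $s\in I_{j+1}$ such that $y=v_j(s)$ satisfies
$\|y\|_{q,1}\lesssim\delta^{-1/q}\|\phi_j\|_q$. Split $y=\I(\A v_j+\phi_j)(s)$ into its
Bochner integral $y_0$ and its stochastic integral $y_{1/2}$. Writing
$y=(1-P_\delta)y+P_\delta y_0+P_\delta y_{1/2}$ and using \eqref{eq:P} and
\eqref{eq:BDG}, we get
\[
\|y\|_{q,\frac12}\lesssim\delta^{\frac12}\|y\|_{q,1}+\delta^{-\frac12}\|y_0\|_{q,0}
+\|y_{1/2}\|_{q,\frac12}\lesssim\delta^\beta\|\phi_j\|_q.
\]
For $t\in I_l$ we have $v_j(t)=U(t,s)y$ and $t-s\geq\frac12|I_l|$. So \eqref{eq:size}
gives $\|\ind_{I_l}v_j\|_q\lesssim|I_l|^{-\beta}\|y\|_{q,1/2}$, which proves
\eqref{eq:wdecay}. By causality,
\[
2^{l\kappa/q}\|\ind_{I_l}R\phi\|_q
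\lesssim\sum_{j\leq l}2^{-(\beta-\kappa/q)(l-j)}\,2^{j\kappa/q}\|\phi_j\|_q.
\]
Since $\kappa/q<\beta$, Young's inequality completes the proof.
\end{proof}

\subsection{The variational setting}
Let $X_0$ be a Hilbert space and $A_0$ a positive invertible self-adjoint operator. Put
$X_\theta=D(A_0^\theta)$ with $|x|_\theta=|A_0^\theta x|_0$. For $j\in\{\frac12,1\}$ we
have a Gelfand triple $X_{j+1/2}\hookrightarrow X_j\hookrightarrow X_{j-1/2}$, whose
pairing we denote by $\langle\cdot,\cdot\rangle_j$. For $x\in X_{j+1/2}$ let $m_j(x)\in H$
represent the functional $h\mapsto((Bx)h,x)_{X_j}$.

Condition \eqref{eq:coercive} below is the coercivity condition that was used in
\cite{GHV24} to bound $q$-th moments of $L^2(0,T)$-norms. If it holds in two triples, it
also gives maximal $L^q$-regularity in time.

\begin{theorem}\label{thm:energy}
Let $q\in(2,\infty)$. Suppose that Assumption \ref{ass:AB} holds, and that it also holds
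with $(X_0,X_{1/2},X_1)$ replaced by $(X_{1/2},X_1,X_{3/2})$. Suppose there are $\nu>0$ and
$L\geq0$ such that for $j\in\{\frac12,1\}$, all $(\omega,t)$ and all nonzero
$x\in X_{j+1/2}$,
\begin{equation}\label{eq:coercive}
2\langle Ax,x\rangle_j-\|Bx\|_{\gamma(H,X_j)}^2-(q-2)\frac{|m_j(x)|_H^2}{|x|_j^2}
\geq\nu|x|_{j+\frac12}^2-L|x|_j^2.
\end{equation}
Then $(A,B)\in\SMR_q$, and the estimate also holds with the weight $t^\kappa$ for every
$\kappa\in[0,\frac q2-1)$.
\end{theorem}

\begin{proof}
The pair $(A,B)$ is bounded and coercive in both triples. By the variational theory
\cite[Theorems 4.2.4 and 4.2.5]{LR15}, in each triple the equation has a unique
square-integrable solution, which is continuous in $X_j$ and satisfies It\^o's formula for
$|\cdot|_j^2$. For $j=\frac12$, It\^o's formula for the stopped solution and Gronwall's
lemma give $\SMR_2$.

Let $\xi\in L^q(\Omega,\F_s;X_1)$ and $h=U(\cdot,s)\xi$. By uniqueness, $h$ is the
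solution in both triples. Thus
\[
\mathrm d|h|_j^2=D_j\dd t+2m_j(h)\dd W_H,\qquad
D_j=-2\langle Ah,h\rangle_j+\|Bh\|_{\gamma(H,X_j)}^2.
\]
Let $(w_{1/2},w_1)$ be either $(0,1)$ or $(1,\nu(t-s))$. In both cases
$w_1'\leq\nu w_{1/2}$. Put $\Phi=\sum_jw_j|h|_j^2$ and $m=\sum_jw_jm_j(h)$. By the
Cauchy--Schwarz inequality,
\[
|m|_H^2\leq\Phi\sum_jw_j\frac{|m_j(h)|_H^2}{|h|_j^2},
\]
where the quotients are read as $0$ if $h=0$. For $\epsilon>0$ the drift of
$(\Phi+\epsilon)^{q/2}$ equals
\[
\frac q2(\Phi+\epsilon)^{\frac q2-1}
\Bigl(w_1'|h|_1^2+\sum_jw_jD_j+(q-2)\frac{|m|_H^2}{\Phi+\epsilon}\Bigr).
\]
By \eqref{eq:coercive}, the last factor is at most
$(w_1'-\nu w_{1/2})|h|_1^2+L\Phi\leq L\Phi$. Hence $e^{-qLt/2}(\Phi+\epsilon)^{q/2}$ is a
nonnegative local supermartingale. Letting $\epsilon\to0$ we obtain
\[
\E\,\Phi(t)^{q/2}\leq e^{qLT/2}\,\E\,\Phi(s)^{q/2}.
\]
The two choices of $(w_{1/2},w_1)$ give the two bounds in \eqref{eq:size}, and Theorem
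\ref{thm:size} applies.
\end{proof}

\begin{remark}
Suppose that $|m_j(x)|_H\lesssim|x|_j^2$ for $j\in\{\frac12,1\}$, that is, $B$ is
skew-symmetric up to bounded terms. This is the typical situation for transport noise.
Then the term with $q-2$ in \eqref{eq:coercive} is of lower order. So ordinary coercivity
in the two triples implies $\SMR_q$ for all $q\in[2,\infty)$.
\end{remark}

We end with a version of the example in \cite{BV12}. It shows that Theorem
\ref{thm:energy} is sharp, and that the term $|x|_0$ in \eqref{eq:test} is needed.

\begin{example}\label{ex:diag}
Let $A_0$ be as above, unbounded and with compact resolvent. Take $H=\R$, $A=A_0$ and
$B=bA_0^{1/2}$ with $0<b^2<2$. Then $(A,B)\in\SMR_2$. Since
$|m_j(x)|\leq|b|\,|x|_j|x|_{j+1/2}$, condition \eqref{eq:coercive} holds if $(q-1)b^2<2$.
On the other hand, if $A_0e=\lambda e$, then
\[
U(t,0)e=\exp\bigl(-(1+\tfrac12b^2)\lambda t+b\lambda^{1/2}W(t)\bigr)e,
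\]
and therefore
\[
\E|U(t,0)e|_1^q=\exp\bigl(\tfrac12q\lambda t((q-1)b^2-2)\bigr)|e|_1^q.
\]
If $(q-1)b^2\geq2$, then $\E\int_0^T|U(t,0)e|_1^q\dd t\geq T|e|_1^q$, whereas
$|e|_1^{q-1}|e|_0=\lambda^{-1}|e|_1^q$. So \eqref{eq:test} fails as $\lambda\to\infty$,
and $q^*=1+2/b^2$. For $q=q^*$, Minkowski's inequality in the eigenbasis still gives
$\E|U(t,s)x|_1^q\leq|x|_1^q$ for all $x\in X_1$. Thus the bound by $(t-s)|x|_1^q$ in
\eqref{eq:test} does not by itself imply $\SMR_q$.
\end{example}

\end{document}
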